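\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}

\title[A short proof of Efimov's d\'evissage sequence]
{A short proof of Efimov's d\'evissage sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov deduced Quillen's D\'evissage theorem from the theorem of the heart by means of a short exact sequence of dg categories. We establish this sequence by working directly with complexes equipped with a subcomplex. The proof needs no abelian envelopes, pro-objects, sheafification or Serre quotients. The same idea also yields D\'evissage from the additivity theorem.
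\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the relation between two basic theorems of algebraic $K$-theory.

\begin{theo}\label{th:Quillen}\cite[Theorem 4]{Qui}
Let $\cB$ be a strictly full abelian subcategory of a small abelian category $\cA,$ stable under subobjects and quotients. If every object of $\cA$ admits a finite filtration whose graded pieces lie in $\cB,$ then $K_n(\cB)\to K_n(\cA)$ is bijective for all $n\geq 0.$
\end{theo}

\begin{theo}\label{th:Barwick}\cite[Theorem 6.1]{Bar15}
If $\cC^{\heartsuit}$ is the heart of a bounded $t$-structure on a small stable $\infty$-category $\cC,$ then $K_n(\cC^{\heartsuit})\to K_n(\cC)$ is bijective for all $n\geq 0.$
\end{theo}

Efimov \cite{E25} showed that the second theorem implies the first. To describe his construction, for $X\in\cA$ consider the poset of subobjects
\begin{equation*}
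P(X)=\{Y\subset X\mid Y\in\cB,\ X/Y\in\cB\}.
\end{equation*}
It suffices to prove Theorem \ref{th:Quillen} under the assumption that
\begin{equation}\label{eq:two_step}
P(X)\neq\varnothing\quad\text{for all }X\in\cA,
\end{equation}
see Section \ref{sec:proofs}. Let $\cE=\cE_{\cA,\cB}$ be the category of pairs $(X,Y)$ with $Y\in P(X).$ A morphism $(X,Y)\to(X',Y')$ is a map $X\to X'$ which sends $Y$ into $Y'.$ This category is quasi-abelian, and hence exact. Forgetting $Y$ gives a dg functor $q:D^b(\cE)\to D^b(\cA).$ We write $\cT=\cT_{\cA,\cB}$ for its kernel and $\Psi:\cT\to D^b(\cE)$ for the inclusion.

Our purpose is to give a simpler proof of the main result of \cite{E25}.

\begin{theo}\label{th:main}\cite[Theorem 1.3]{E25}
Let $\cB\subset\cA$ be as in Theorem \ref{th:Quillen}, and assume \eqref{eq:two_step}.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{SOD} The formulas $\Phi_1(M)=(M,0)$ and $\Phi_2(M)=(M,M)$ define fully faithful functors $D^b(\cB)\to D^b(\cE),$ which give a semi-orthogonal decomposition
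\begin{equation*}
D^b(\cE)=\langle \Phi_1(D^b(\cB)),\Phi_2(D^b(\cB))\rangle.
\end{equation*}
The functor $\Phi_1$ has a left adjoint $\Phi_1^L,$ and $\Phi_2$ has a right adjoint $\Phi_2^R.$
\item\label{ses} The sequence of dg categories
\begin{equation*}
0\to\cT\xto{\Psi}D^b(\cE)\xto{q}D^b(\cA)\to 0
\end{equation*}
is short exact. The category $\cT$ carries a bounded $t$-structure for which
\begin{equation*}
\beta(M)=\Cone((M,0)\to(M,M))
\end{equation*}
defines an equivalence $\beta:\cB\xto{\sim}\cT^{\heartsuit}.$
\item\label{comp} Each of $q\circ\Phi_1$ and $q\circ\Phi_2$ is isomorphic to the functor induced by the inclusion $\cB\subset\cA.$ Each of $\Phi_1^L[-1]\circ\Psi$ and $\Phi_2^R\circ\Psi$ is left inverse to the realization functor $D^b(\cB)\to\cT.$
\end{enumerate}
\end{theo}

The substance of the theorem is \ref{ses}. Its proof in \cite{E25} first builds an abelian category of quadruples, using a functor $\cA\to\operatorname{Pro}(\cB)$ which is made right exact by sheafification. This category is then identified with the abelian envelope of $\cE,$ and $\cA$ is shown to be its Serre quotient. Finally, results of Schneiders \cite{Sch99} and Keller \cite{Ke99} transfer the statement to $D^b(\cE).$

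We need none of these steps. Every bounded complex $X$ over $\cA$ lifts to a complex $(X,Y)$ over $\cE,$ and every chain map lifts once $Y$ is made small enough (Lemma \ref{lem:poset}). So an arbitrary choice of lifts defines an inverse to $D^b(\cE)/\cT\to D^b(\cA)$ (Proposition \ref{prop:quotient}). The $t$-structure on $\cT$ is given by the usual truncation of complexes, and two explicit quasi-isomorphisms identify its heart (Proposition \ref{prop:heart}).

Several ingredients have been used before. The intersection in Lemma \ref{lem:poset} \ref{shrink} appears, for objects of $\cA,$ in the proof of \cite[Proposition 3.8]{E25}. Our $t$-structure is the restriction of the left $t$-structure of \cite[Section 1.2]{Sch99}; we check its axioms directly. For the formal parts \ref{SOD} and \ref{comp}, and for the deduction of Theorem \ref{th:Quillen}, we follow \cite{E25} with small changes. Earlier, Raptis \cite{Ra22} approached d\'evissage for Waldhausen categories by forgetting filtrations of unbounded length, with the $K$-theory of the kernel controlled by an admissibility hypothesis. Extensions of Theorems \ref{th:Quillen} and \ref{th:Barwick} to homotopy $K$-theory and to large categories are obtained in \cite{E26}.

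At the end of the paper we show that the poset $P(X)$ also gives Theorem \ref{th:Quillen} straight from the additivity theorem, with no use of localization, derived categories or Theorem \ref{th:Barwick}. This supplement is independent of Theorem \ref{th:main}. We do not claim that it is shorter than Quillen's original proof.

\medskip
{\noindent{\bf Convention.}} Complexes are bounded, and differentials lower the degree.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The exact structure}
\label{ssec:exact}

The kernel of a morphism $f:(X,Y)\to(X',Y')$ in $\cE$ is $(\ker f,\,Y\cap\ker f),$ and its cokernel is $\coker f$ with the image of $Y'.$ These pairs lie in $\cE$ because $\cB$ is stable under subobjects and quotients. Hence a sequence
\begin{equation*}
0\to(X',Y')\to(X,Y)\to(X'',Y'')\to 0
\end{equation*}
is a kernel-cokernel pair if and only if both $X'\to X\to X''$ and $Y'\to Y\to Y''$ are short exact. In that case so is $X'/Y'\to X/Y\to X''/Y''.$ Such sequences are called admissible.

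Thus the admissible epimorphisms are the maps which are epic on $X$ and on $Y,$ and the admissible monomorphisms are those which are monic on $X$ and on $X/Y.$ Pullbacks are computed on $X$ and $Y,$ and pushouts on $X$ and $X/Y.$ So the first class is stable under pullbacks and the second under pushouts, which is to say that $\cE$ is quasi-abelian.

\subsection{Derived categories}
\label{ssec:derived}

For a complex $X$ over $\cA,$ let $P(X)$ be the set of subcomplexes $Y$ with $Y_n\in P(X_n)$ for all $n.$ A complex over $\cE$ is a pair $(X,Y)$ with $Y\in P(X).$ By Subsection \ref{ssec:exact}, it is acyclic if and only if $X$ and $Y$ are. So a chain map over $\cE$ is a quasi-isomorphism if and only if it is one on both components. The subcategory $\cT$ consists of the pairs $(X,Y)$ with $X$ acyclic.

Exactness of a sequence of pretriangulated dg categories is a condition on their homotopy categories \cite{Ke99}, and $t$-structures are also defined on homotopy categories. In Section \ref{sec:main} we therefore work with triangulated categories. Recall that the triangulated category $D^b(\cA)$ is the localization of the ordinary category of complexes at the quasi-isomorphisms.

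The realization functor of a $t$-structure on $\cC$ is the exact functor $D^b(\cC^{\heartsuit})\to\cC$ of enhanced categories which extends the inclusion of the heart. It is unique up to isomorphism \cite[Section 7.4]{BCKW}.

\section{The quotient by $\cT$ and the heart of $\cT$}
\label{sec:main}

In this section we assume \eqref{eq:two_step}.

\begin{lemma}\label{lem:poset}
Let $X$ and $X'$ be complexes over $\cA.$
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{shrink} If $f:X\to X'$ is a chain map, $Y\in P(X)$ and $Y'\in P(X'),$ then $Y\cap f^{-1}(Y')\in P(X).$ In particular, $P(X)$ is stable under binary intersections.
\item\label{nonempty} The set $P(X)$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{shrink}, the intersection is contained in $Y,$ and the quotient of $X$ by it embeds into $X/Y\oplus X'/Y'.$

For \ref{nonempty}, choose any $V_n\in P(X_n)$ and put $Y_n=V_n\cap d^{-1}(V_{n-1}).$ Then $Y_n\in P(X_n)$ by \ref{shrink}, and $d(Y_n)\subset V_{n-1}\cap\ker d\subset Y_{n-1}.$
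\end{proof}

\begin{prop}\label{prop:quotient}
Let $\cD=D^b(\cE)/\cT$ be the Verdier quotient. Then $q$ induces an equivalence $\bar q:\cD\to D^b(\cA).$
\end{prop}

\begin{proof}
A chain map over $\cE$ which is a quasi-isomorphism on the first components has its cone in $\cT,$ so it is invertible in $\cD.$

Let $(X,Y)$ and $(X',Y')$ be complexes over $\cE,$ and let $f:X\to X'$ be any chain map over $\cA.$ By Lemma \ref{lem:poset} \ref{shrink}, there is $Z\in P(X)$ with $Z\subset Y$ and $f(Z)\subset Y'.$ The roof
\begin{equation*}
(X,Y)\xleftarrow{\ \id\ }(X,Z)\xto{\ f\ }(X',Y')
\end{equation*}
defines a morphism $[f]:(X,Y)\to(X',Y')$ in $\cD.$ It does not depend on $Z,$ since shrinking $Z$ does not change it and two choices can be intersected. In particular, $[f]$ is the class of $f$ itself if $f(Y)\subset Y'.$ Given also $(X'',Y'')$ and $g:X'\to X'',$ we have $[g][f]=[gf].$ To see this, first choose $Z'\subset Y'$ for $g,$ and then choose $Z\subset Y$ with $f(Z)\subset Z'.$

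By Lemma \ref{lem:poset} \ref{nonempty}, we can pick $Y_X\in P(X)$ for every complex $X.$ The functor
\begin{equation*}
X\mapsto(X,Y_X),\qquad f\mapsto[f]
\end{equation*}
inverts quasi-isomorphisms, so it descends to $s:D^b(\cA)\to\cD.$ By construction, $\bar q\circ s=\id.$ The isomorphisms $[\id_X]:(X,Y_X)\to(X,Y)$ are natural with respect to chain maps over $\cE,$ by the composition rule. Every morphism of $\cD$ is a composite of such maps and their inverses. Hence $s\circ\bar q\cong\id.$
\end{proof}

Let $\cT_{\geq n}$ (resp. $\cT_{\leq n}$) consist of the pairs $(X,Y)\in\cT$ such that $H_k(Y)=0$ for $k<n$ (resp. for $k>n$).

\begin{prop}\label{prop:heart}
These subcategories form a bounded $t$-structure on $\cT,$ and $\beta:\cB\to\cT^{\heartsuit}$ is an equivalence.
\end{prop}

\begin{proof}
For $E=(X,Y)\in\cT$ consider the subcomplex
\begin{equation*}
\tau_{\geq n}E=(\dots\to E_{n+1}\to\ker d_n\to 0)=(\tau_{\geq n}X,\tau_{\geq n}Y).
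\end{equation*}
Its inclusion into $E$ is admissible in each degree. So we have an exact triangle $\tau_{\geq 0}E\to E\to E/\tau_{\geq 0}E,$ whose outer terms lie in $\cT_{\geq 0}$ and $\cT_{\leq -1}.$

Now let $E\in\cT_{\geq 0}$ and $F\in\cT_{\leq -1}.$ Represent a morphism from $E$ to $F$ by a roof $E\leftarrow E'\to F$ whose left arrow is a quasi-isomorphism. Then $\tau_{\geq 0}E'\to E'$ is a quasi-isomorphism, and $\tau_{\geq 0}E'\to F$ factors through the acyclic complex $\tau_{\geq 0}F.$ So the morphism is zero. We have obtained a $t$-structure, which is bounded because our complexes are.

The functor $h:\cT^{\heartsuit}\to\cB,$ $h(X,Y)=H_0(Y),$ is exact and kills no non-zero object. It is therefore faithful. Since $\beta$ takes values in $\cT^{\heartsuit}$ and $h\circ\beta\cong\id,$ the functor $\beta$ is fully faithful.

Finally, an object $E\in\cT^{\heartsuit}$ is isomorphic to $\tau_{\geq 0}E/\tau_{\geq 1}E.$ This complex is concentrated in degrees $1$ and $0,$ and its first component is acyclic. Up to isomorphism, it is thus $[(V,U')\xto{\id}(V,U)]$ for some $V\in\cA$ and some $U'\subset U$ in $P(V).$ Put $M=U/U'\in\cB.$ The inclusion $U\to V$ and the projection $U\to M$ give chain maps
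\begin{equation*}
[(V,U')\to(V,U)]\longleftarrow[(U,U')\to(U,U)]\longrightarrow[(M,0)\to(M,M)].
\end{equation*}
The first components are all acyclic, and the second ones are $[U'\to U],$ $[U'\to U]$ and $[0\to M].$ So both maps are quasi-isomorphisms, and $E\cong\beta(M).$
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:Quillen}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part \ref{ses} is the conjunction of Propositions \ref{prop:quotient} and \ref{prop:heart}.

For \ref{SOD}, note that the exact functors $\Phi_1,\Phi_2:\cB\to\cE$ have exact adjoints
\begin{equation*}
\Phi_1^L(X,Y)=X/Y,\qquad \Phi_2^R(X,Y)=Y.
\end{equation*}
Applied termwise, these adjunctions pass to the derived categories. We have
\begin{equation}\label{eq:identities}
\Phi_1^L\Phi_1\cong\id\cong\Phi_2^R\Phi_2,\qquad \Phi_1^L\Phi_2=0=\Phi_2^R\Phi_1,
\end{equation}
where the isomorphisms are the counit and the unit. Hence $\Phi_1$ and $\Phi_2$ are fully faithful, and $\Hom(\Phi_2(-),\Phi_1(-))=0.$ For a complex $(X,Y),$ the decomposition triangle comes from the termwise admissible sequence
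\begin{equation*}
0\to(Y,Y)\to(X,Y)\to(X/Y,0)\to 0.
\end{equation*}

The first assertion of \ref{comp} holds by the definition of $\Phi_1$ and $\Phi_2.$ For the second, the dg functor $\Cone(\Phi_1\to\Phi_2):D^b(\cB)\to\cT$ extends $\beta,$ so it is the realization functor. By \eqref{eq:identities}, its composite with $\Phi_1^L\circ\Psi$ is $\Cone(\id\to 0)=[1],$ and its composite with $\Phi_2^R\circ\Psi$ is $\Cone(0\to\id)=\id.$
\end{proof}

Besides Theorem \ref{th:Barwick}, the next proof uses the following standard properties of the groups $K_n,$ $n\geq 0.$ They commute with filtered unions \cite[\S 2]{Qui}, and they are the same for an abelian category and its bounded derived category \cite[1.11.7]{TT90}. They send semi-orthogonal decompositions to direct sums, and the shift acts by $-1$ \cite[Proposition 1.3.2, Theorem 1.4.2]{Wal85}. A Verdier quotient $\cC'\to\cC\to\cC/\cC',$ taken without idempotent completion, gives a long exact sequence which ends with $K_0(\cC')\to K_0(\cC)\to K_0(\cC/\cC')\to 0$; see \cite[Theorem 1.6.4]{Wal85} and \cite[1.9.8]{TT90}.

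\begin{proof}[Proof of Theorem \ref{th:Quillen}]
Let $\cA_r\subset\cA$ consist of the objects having an $r$-step filtration with graded pieces in $\cB,$ zero pieces being allowed. These subcategories are stable under subobjects, quotients and finite direct sums. They start with $\cA_1=\cB$ and exhaust $\cA,$ and each pair $\cA_r\subset\cA_{r+1}$ satisfies \eqref{eq:two_step}. So we may assume \eqref{eq:two_step}.

Let $i:\cB\to\cA$ be the inclusion. By Theorems \ref{th:Barwick} and \ref{th:main}, the long exact sequence of the quotient in Proposition \ref{prop:quotient} takes the form
\begin{equation*}
\dots\to K_n(\cB)\xto{(-\id,\,\id)}K_n(\cB)\oplus K_n(\cB)\xto{(i_*,\,i_*)}K_n(\cA)\to\cdots,
\end{equation*}
and it ends with $K_0(\cA)\to 0.$ The first displayed map is injective, and addition identifies its cokernel with $K_n(\cB).$ Therefore $i_*$ is bijective for all $n\geq 0.$
\end{proof}

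We conclude with the argument which avoids Theorem \ref{th:Barwick}. It uses additivity in the following form \cite[\S 3, Corollary 2 of Theorem 2]{Qui}: if an exact functor $F$ has a finite admissible filtration with exact quotients $F_k/F_{k-1},$ then $F_*=\sum_k(F_k/F_{k-1})_*$ on $K$-groups. It also uses the realization lemma: a map of bisimplicial sets which is a weak equivalence for each fixed value of one index induces a homotopy equivalence of realizations.

The passage to chains of subobjects is modelled on Waldhausen's proof of \cite[Theorem 1.6.4]{Wal85}, and the first step is parallel to \cite[Section 3]{Ra22}. Contracting a poset by intersecting with a fixed subobject is the device of Quillen's own proof. A proof of D\'evissage based on Waldhausen's fibration sequence was given by Staffeldt \cite{St89}.

\begin{proof}[Second proof of Theorem \ref{th:Quillen}]
As before, we assume \eqref{eq:two_step}. Let $\cF_m(\cA)$ be the category of objects $X\in\cA$ equipped with a chain $Y_0\subset\dots\subset Y_m$ in $P(X),$ and of maps preserving each $Y_k.$ As in Subsection \ref{ssec:exact}, it is an exact category, in which a sequence is admissible if it is short exact on $X$ and on each $Y_k.$ Omitting and repeating the $Y_k$ makes $\cF_\bullet(\cA)$ a simplicial exact category. The same construction for the pair $\cB\subset\cB$ gives $\cF_\bullet(\cB)\subset\cF_\bullet(\cA).$ Forgetting the chains, we obtain a commutative square
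\begin{equation*}
\begin{CD}
\lvert BQ\cF_\bullet(\cB)\rvert @>>> \lvert BQ\cF_\bullet(\cA)\rvert\\
@VVV @VVV\\
BQ\cB @>>> BQ\cA.
\end{CD}
\end{equation*}
It suffices to show that the upper arrow and the vertical arrows are homotopy equivalences.

Put $Y_{-1}=0$ and $Y_{m+1}=X.$ The quotients $Y_k/Y_{k-1}$ define an exact functor $\gr:\cF_m(\cA)\to\cB^{m+2}.$ It has an exact section $\sigma,$ which sends $(M_0,\dots,M_{m+1})$ to $\bigoplus_k M_k$ filtered by the partial sums. The subobjects $Y_k\subset X,$ with the induced chains, form an admissible filtration of the identity functor, and the direct sum of its quotients is $\sigma\circ\gr.$ By additivity, $\gr$ induces isomorphisms on all $K$-groups. The same holds for its restriction to $\cF_m(\cB).$ So the map of connected spaces $BQ\cF_m(\cB)\to BQ\cF_m(\cA)$ is a homotopy equivalence for every $m.$ By the realization lemma, so is the upper arrow.

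Next, take a morphism $X'\twoheadleftarrow W\rightarrowtail X$ from $X'$ to $X$ in $Q\cA,$ and a chain in $P(X).$ The morphism has exactly one lift to $Q\cF_m(\cA)$ with this target: we must intersect the chain with $W$ and take its image in $X'.$ For fixed $n,$ the simplicial set $[m]\mapsto N_nQ\cF_m(\cA)$ is therefore the disjoint union of nerves
\begin{equation*}
\coprod_{(X^0\to\dots\to X^n)\in N_nQ\cA}NP(X^n).
\end{equation*}
Each $NP(X)$ is contractible. Indeed, for a fixed $V\in P(X)$ the inclusions $Y\supset Y\cap V\subset V$ connect the identity of $P(X)$ to a constant map, by Lemma \ref{lem:poset} \ref{shrink}. By the realization lemma, the right vertical arrow is a homotopy equivalence. The left one is the special case $\cA=\cB.$
\end{proof}

\end{document}
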